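# Entropy duality and the Morse theory of the resonant singular Paneitz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of the strong Morse inequalities and the degree formula of Ahmedou, Wu and Zhang for the singular Paneitz equation at resonant mass. We also recover their description of the change of topology across a level and of the low sublevels. The proof works with the dual free energy on probability measures. A continuation argument magnifies the interaction of the centers until bounded errors in the energy no longer matter. Two moves, restriction to balls and dilation, then compute the topology. No bubble chart or Lyapunov–Schmidt reduction is needed.

## 1. The equation, its walls and the Morse relations

At a resonant mass, the sublevels of the singular Paneitz functional change topology at solutions and at certain concentrating configurations. In [1] the second contribution is found by reducing the functional to a manifold of corrected bubbles and constructing a pseudogradient there. We show that the asymptotics of exact solutions already determine it.

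### 1.1. The equation

Let $(M,g)$ be a closed connected four-manifold of volume $V$ with $\ker P_g=\mathbb R$. Let $G$ be the mean-zero Green function, with $P_gG(x,\cdot)=16\pi^2(\delta_x-V^{-1})$. Near the diagonal $G=-2\log d_g+H_g$, with $H_g$ of class $C^1$ [2, §2]. Fix distinct marks $q_1,\dots,q_N$, orders $\gamma_i\in(-1,0)$ and a smooth $h>0$. Put
$$K_D=h\exp\Big(4f-2\sum_i\gamma_iG(q_i,\cdot)\Big),\qquad Z_0=\int K_D\,dV_g,\qquad m_D=K_D\,dV_g/Z_0,$$
where $f$ is the mean-zero solution of $P_gf=2(\overline{Q_g}-Q_g)$. On the mean-zero space $\mathcal H\subset H^2(M)$ we consider
$$P_gu=2\kappa(\mu_u-V^{-1}dV_g),\qquad \mu_u=\frac{e^{4u}m_D}{\int e^{4u}dm_D}.\tag{1.1}$$

The mark $q_i$ has *cost* $1+\gamma_i$. All other points are *ordinary* and have cost $1$. A mass $\kappa_*=8\pi^2\rho_*>0$ is a *wall* if $\rho_*$ is the total cost of a finite set. Fix a wall and put
$$J(u)=Q(u)-\kappa_*\log\int e^{4u}dm_D,\qquad Q(u)=\langle P_gu,u\rangle .$$
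Let $\mathcal H^\pm$ be the positive and negative spectral spaces, normed by $|Q|^{1/2}$. Put $k=\dim\mathcal H^-$ and $F(w)=\max_{v\in\mathcal H^-}J(w+v)$ for $w\in\mathcal H^+$. A solution $u$ has Morse index $k+i(u)$, where $i(u)$ is the corresponding index of $F$. We write $J^a=\{J\le a\}$, and likewise for $F$. Homology has coefficients in $\mathbb F_2$.

### 1.2. Configurations on the wall

A *configuration* is a set $A=\{z_1,\dots,z_n\}$ whose costs $\mu_s$ add up to $\rho_*$. We identify it with the measure $\sigma_A=\sum\theta_s\delta_{z_s}$, where $\theta_s=\mu_s/\rho_*$. The configurations form a manifold $\mathcal M$, of dimension $4p$ where $p$ of the points are ordinary. With $\widehat K_s=d_g(\cdot,z_s)^{4-4\mu_s}K_D$, define
$$\mathcal F(A)=\sum_s\mu_s\Big[\log\widehat K_s(z_s)+2\mu_sH_g(z_s,z_s)+2\sum_{t\ne s}\mu_tG(z_s,z_t)\Big].$$

Let $U_s$ be the radial normal solution of $\Delta^2U_s=6|y|^{4\mu_s-4}e^{4U_s}$ on $\mathbb R^4$ with $U_s(0)=0$. Write the right side as $16\pi^2\mu_s\mathsf b_s$. Then $\mathsf b_s$ is a probability measure, and $U_s(y)=c_s-2\mu_s\int\log|y-y'|\,d\mathsf b_s(y')$ for a constant $c_s$. The energy of $A$ is $c(A)=\kappa_*\bar c(A)$, where
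$$\bar c(A)=\sum_s\theta_s\Big[2\int U_s\,d\mathsf b_s+2c_s+\log3\Big]-\frac{\mathcal F(A)}{\rho_*}-\log\frac{\kappa_*}{Z_0}.$$

Only the sign of the mass-defect coefficient $C(A)$ of [1, 2] will matter. Near $z_s$ write $K_De^{4\sum_t\mu_tG(z_t,\cdot)}=d_g(\cdot,z_s)^{-4-4\mu_s}\Theta_s$, and let $\bar\mu=\max\mu_s$. If $\bar\mu<1/2$, then $C(A)$ is a positive multiple of the finite part of the integral of this density. Otherwise it is a positive multiple of
$$\sum_{\mu_s=\bar\mu}\Theta_s^{1/(2\bar\mu)}\Big[\Delta_g\log\Theta_s-\tfrac29(2-\mu_s)R_g+\frac{|\nabla\log\Theta_s|^2}{2(1-\mu_s)}\Big](z_s),$$
with the last term omitted at ordinary points. The nondegeneracy condition is

**(W)** $\mathcal F$ is a Morse function on $\mathcal M$, and $C(A)\neq0$ at each of its critical points.

The critical points of $\mathcal F$ form a compact set [2, Lemma 13.1], so under (W) there are finitely many. Let $k_A$ be the index of $\mathcal F$ at $A$, and put
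$$j_A=(-1)^{n+k_A},\qquad i_\infty(A)=4p-k_A+n-1 .$$
We call a critical configuration with $C(A)<0$ an *end*.

### 1.3. Sublevels, Morse inequalities and degree

**Theorem 1.1 (Change across a level).** *Assume (W) and that all solutions are nondegenerate. Let $\mathcal C$ be the finite set formed by the critical values of $J$ and the energies of the ends. If $[a,b]$ misses $\mathcal C$, then $J^a$ is a strong deformation retract of $J^b$. If $[c-\varepsilon,c+\varepsilon]\cap\mathcal C=\{c\}$, then*
$$H_q(J^{c+\varepsilon},J^{c-\varepsilon})\cong\bigoplus_{\substack{DJ(u)=0,\ J(u)=c\\ k+i(u)=q}}\mathbb F_2\ \oplus\bigoplus_{\substack{A\text{ an end},\ c(A)=c\\ k+i_\infty(A)=q}}\mathbb F_2 .$$

Let $B$ be the space of probability measures whose support has total cost less than $\rho_*$, with the weak topology.

**Theorem 1.2 (Low sublevels).** *At every wall and for all large $R$, one has $F^{-R}\simeq B$ and $J^{-R}\simeq B*S^{k-1}$. Here $S^{-1}=\varnothing$, and the join with the empty set changes nothing. The inclusions between these sublevels, for $F$ or for $J$, are homotopy equivalences.*

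Put $P_*(t)=t\sum_r\dim\widetilde H_r(B)\,t^r$ if $B\ne\varnothing$, and $P_*=1$ otherwise.

**Theorem 1.3 (Strong Morse inequalities).** *Assume (W) and that all solutions are nondegenerate. Then*
$$\sum_ut^{i(u)}+\sum_{C(A)<0}t^{i_\infty(A)}=P_*(t)+(1+t)\mathcal Q(t),\qquad\mathcal Q\in\mathbb Z_{\ge0}[t].$$

Let $d(\kappa)$ be the Leray–Schauder degree of $u\mapsto u-2\kappa P_g^{-1}(\mu_u-V^{-1}dV_g)$. Let $d_-$ and $d_+$ be its values just below and just above $\kappa_*$.

**Theorem 1.4 (Degree at resonance).** *Under (W) the solution set at $\kappa_*$ is compact, and*
$$d(\kappa_*)=d_-+\sum_{C(A)<0}j_A=d_+-\sum_{C(A)>0}j_A .$$
*If $(1-x)^{\chi(M)-N}\prod_i(1-x^{1+\gamma_i})=\sum b_\sigma x^\sigma$, then $d_-=\sum_{\sigma<\rho_*}b_\sigma$ and $d_+=\sum_{\sigma\le\rho_*}b_\sigma$. A solution exists whenever $d(\kappa_*)\neq0$.*

### 1.4. Relation to earlier work

These are Theorems 1.2–1.5 of [1], under the same hypotheses. Theorem 1.1 of [1] describes the orbits of the auxiliary pseudogradient used there to prove them. Our proof needs no such field, and we do not reprove that statement.

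Like [1], we take the blow-up analysis of exact solutions from [2]. What we use is stated as Theorem 2.2. We cite no lemma of [1], and none of the chart estimates or degree computations of [2].

The method of [1] goes back to Bahri [7], and is applied to related resonant equations in [3, 4, 6]. The free energy is classical [8], and its duality with $J$ is of Toland type [16]. It is used to study sublevels in [1, §7] and [5].

Restriction, dilation and the induction over skeleta also come from [1, §7], where they treat nonresonant low sublevels with the help of an entropy margin. Our restriction estimate has a bounded loss, so it applies on the wall and at finite levels. The entropy bound of Section 3 plays the role of Lucia's deformation lemma [13]. Lowering a function near a critical point is the device of [14, §3], and Lemma 6.1 is a dual form of the concentration lemmas of [9, 11]. The new step is the magnification in Section 5, which replaces Sections 3–6 of [1].

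## 2. The dual functional and exact concentration

### 2.1. Duality

Let $\mathcal P$ be the convex set of probability measures $\nu=\phi\,m_D$ with finite entropy $E(\nu)=\int\phi\log\phi\,dm_D\ge0$. We give it the norm of $L\log L(m_D)$. Then $\mathcal P$ is complete, and convergence in $\mathcal P$ means $L^1$ convergence together with convergence of the entropy. Put
$$G\nu=\int G(\cdot,y)\,d\nu(y),\qquad\mathcal G(\nu)=2\int G\nu\,d\nu,\qquad\mathcal I=E-\rho_*\mathcal G,\qquad X^a=\{\mathcal I<a\}.$$
The function $\mathcal G$ is bounded below. It tends to infinity when $\nu$ tends weakly to a measure with an atom. A small negative power of the distance is uniformly $m_D$-integrable, so Jensen's inequality gives
$$\int\varphi\,d\nu\le E(\nu)+\log\int e^\varphi dm_D,\qquad\sup_x\int|G(x,\cdot)|\,d\nu\le C(1+E(\nu)).\tag{2.1}$$

Write $\rho_*G\nu=w_\nu+v_\nu\in\mathcal H^+\oplus\mathcal H^-$. The component $v_\nu$ is bounded uniformly in $\nu$. By strict concavity, $J(w+\cdot)$ has a unique maximizer $v(w)$, which is smooth in $w$. It equals $v_{\nu_w}$, where $\nu_w=\mu_{w+v(w)}$. Let $\mathrm{KL}$ denote relative entropy. Completing the square in $Q$ gives
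$$\kappa_*\mathcal I(\nu)+\|w-w_\nu\|^2=F(w)+\kappa_*\mathrm{KL}(\nu|\nu_w)+\|v(w)-v_\nu\|^2.\tag{2.2}$$
Solutions correspond to the measures $\nu=\mu_u$ with $\nu\propto e^{4\rho_*G\nu}m_D$, and for them $J(u)=\kappa_*\mathcal I(\nu)$.

For an open subset $Y'$ of a space $Y$, put $Y'_{[l]}=(Y'\times\mathbb R^l)\cup(Y\times(\mathbb R^l\setminus0))$. If $Y''\subset Y'$ is open, excision and the Künneth formula give
$$H_q(Y'_{[l]},Y''_{[l]})\cong H_{q-l}(Y',Y'').\tag{2.3}$$
If $Y$ is contractible, this open cover identifies $Y'_{[l]}$ with $Y'*S^{l-1}$, naturally up to weak homotopy equivalence.

**Lemma 2.1.** *The set $\{F<\kappa_*a\}$ is homotopy equivalent to $X^a$, and $\{J<\kappa_*a\}$ is weakly equivalent to $\{F<\kappa_*a\}_{[k]}$. Both equivalences respect inclusions of levels. If $u$ is a nondegenerate solution and $a=\mathcal I(\mu_u)$, then $H_*(X^a\cup\{\mu_u\},X^a)$ is $\mathbb F_2$, in degree $i(u)$.*

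*Proof.* The function of $(w,\nu)$ in (2.2) is convex in each variable. Its partial minima are attained at $w_\nu$ and at $\nu_w$. Its sublevels therefore retract linearly onto the graphs of these two maps, which gives the first equivalence. Both retractions fix the point corresponding to a solution, so the last assertion follows from the Morse lemma for $F$.

In the coordinates $(w,y)$ with $y=v-v(w)$, the function $J$ is concave in $y$ and at most $F(w)-\|y\|^2$. Dilating $y$ preserves both $\{J<\kappa_*a\}$ and $\{F<\kappa_*a\}_{[k]}$. It eventually moves any compact subset of the second set into the first. ∎

At a regular value, the closed sublevels of $F$ and $J$ are Hilbert manifolds with boundary. They are thus absolute neighborhood retracts (ANRs), and are homotopy equivalent to the open sublevels. A weak equivalence of ANRs is a homotopy equivalence, and if it is a closed inclusion its image is a strong deformation retract. So we may work with the sets $X^a$ and with weak equivalences.

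### 2.2. Exact solutions

**Theorem 2.2** ([2, Theorems 10.2 and 12.6]). *Let $u_j$ solve (1.1) with masses $\kappa_j\to\kappa>0$ and coefficients converging smoothly to a positive limit. Suppose $\|u_j\|\to\infty$. Then $\kappa$ is a wall, say $\kappa_*$. Along a subsequence there are a configuration $A$, centers $z_{s,j}\to z_s$ which are constant at marks, and scales with $\mu_s\log\lambda_{s,j}=T_j+O(1)$ and $T_j\to\infty$, such that the following hold.*

(a) *On a ball of fixed radius about $z_{s,j}$, in normal coordinates dilated by $\lambda_{s,j}$, one has $\mu_{u_j}=\theta_se^{r_j}\mathsf b_s$, where $r_j\le C$ and $r_j\to0$ pointwise. Off these balls, $\mu_{u_j}\le Ce^{-4T_j}m_D$.*

(b) *If all coefficients equal $h$ and $C(A)\ne0$, then for large $j$ the difference $\kappa_j-\kappa_*$ is nonzero and has the sign of $C(A)$.*

**Proposition 2.3.** *Suppose $\nu_j\propto e^{4\rho_jG\nu_j-\varphi_j}m_D$, where $0<\rho_j\to\rho$, $\varphi_j\to\varphi$ smoothly, and $E(\nu_j)\to\infty$. Then $8\pi^2\rho$ is a wall. Along a subsequence, $\nu_j$ converges weakly to a configuration $\sigma$ of that wall which is critical for $\sigma\mapsto\bar c(\sigma)+\int\varphi\,d\sigma$. Moreover*
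$$E(\nu_j)-\rho\,\mathcal G(\nu_j)\to\bar c(\sigma),\qquad(\rho_j-\rho)\,\mathcal G(\nu_j)\to0 .$$

*Proof.* For small $\rho_j$, Jensen's inequality bounds $\int e^{8\rho_jG\nu_j}dm_D$, and hence the entropy. So $\rho>0$. Theorem 2.2 applies to $u_j=\rho_jG\nu_j$ with coefficient $he^{-\varphi_j}$, and we write $\rho=\rho_*$.

Let $Y$ be a smooth vector field supported in one of the balls, vanishing at the center if that is a mark. Integration by parts gives
$$\int(\operatorname{div}_{m_D}Y-Y\varphi_j)\,d\nu_j+2\rho_j\iint(Y_x+Y_{x'})G\,d\nu_j\,d\nu_j=0,$$
and the kernel in the double integral is bounded. First take $Y$ constant in normal coordinates near an ordinary point $z_s$. Then $(Y_x+Y_{x'})\log d_g\to0$ as $x,x'\to z_s$, and the limit of the identity is the asserted criticality.

Next take $Y=y\cdot\partial_y$ near $z_{s,j}$. There the first integrand is $4\mu_s+O(|y|)$ and the kernel is $-2+O(|y|+|y'|)$. If $m_s$ is the mass of the ball, (a) gives $m_s(\mu_s-\rho_jm_s)=O(e^{-\delta T_j})$ for some $\delta>0$. Hence $\rho_j-\rho_*$ and $m_s-\theta_s$ are exponentially small.

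Dominated convergence in (a) now gives
$$E(\nu_j)=\sum_s\theta_s\Big[4\mu_s\log\lambda_{s,j}+4\int U_s\,d\mathsf b_s+\log\frac{3Z_0}{\kappa_*\widehat K_s(z_s)}\Big]+o(1),$$
$$\rho_*\mathcal G(\nu_j)=\sum_s\theta_s\Big[4\mu_s\log\lambda_{s,j}+2\int U_s\,d\mathsf b_s-2c_s+2\mu_sH_g(z_s,z_s)+2\sum_{t\ne s}\mu_tG(z_s,z_t)\Big]+o(1).$$
The difference tends to $\bar c(\sigma)$, and $\mathcal G(\nu_j)=O(T_j)$. ∎

## 3. Deformation under an entropy bound

### 3.1. Exceptional levels

A *moment* is a function $\nu\mapsto\int\varphi_i\,d\nu$ with $\varphi_i$ smooth. We call
$$\Lambda(\nu)=\mathcal I(\nu)+\Gamma(\pi(\nu),\mathcal G(\nu))$$
*admissible* if $\pi$ is a finite list of moments, and $\Gamma$ is smooth and independent of its last variable when that variable is large. Put $\Lambda_\infty=\bar c+\Gamma(\pi,\infty)$ on $\mathcal M$. The derivative of $E-\Lambda$ at $\nu$ is the function
$$V_\nu=4(\rho_*-\partial_{\mathcal G}\Gamma)\,G\nu-\sum_i\partial_i\Gamma\,\varphi_i .$$
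By (2.1), on a set of bounded entropy the $V_\nu$ are bounded in $L^\infty$ and precompact in $L^1$.

For $0<\beta\le1$, call $\nu$ *$\beta$-critical* if $\nu\propto e^{\beta V_\nu}m_D$, and *critical* if $\beta=1$. Critical points of bounded entropy form a precompact set. An *escaping sequence* consists of $\beta_j$-critical points with $E\to\infty$ and $\Lambda$ bounded. A level is *exceptional* if it is a critical value or the limit of $\Lambda$ along an escaping sequence.

We also use families $\Lambda_\tau$, in which $\Gamma_\tau$ depends continuously in $C^1$ on a compact connected set of parameters. The moments and the threshold are fixed, and $\tau$ may vary along an escaping sequence. A diagonal argument shows that the exceptional levels of a family form a closed set.

Along an escaping sequence $\mathcal G\to\infty$, so Proposition 2.3 applies with $\rho_j=\beta_j\rho_*$. Both $E-\rho\mathcal G$ and $E-\rho_*\mathcal G$ are bounded, which forces $\beta_j\to1$. Since $\rho_j\le\rho_*$, we obtain the following, using Theorem 2.2(b) for the last clause.

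**(E)** *An escaping sequence subconverges weakly to a critical point $\sigma$ of $\Lambda_\infty$, and $\Lambda\to\Lambda_\infty(\sigma)$. If $\Gamma$ is locally constant at the terms of the sequence, then $C(\sigma)\le0$.*

### 3.2. Deformation and continuation

The *weak slope* of a continuous function at a point is the supremum of the rates at which it can be lowered, near that point, by a continuous deformation of speed at most one. We use Corvellec's second deformation lemma [10], in the following form. Let $\phi$ be continuous on a complete metric space, and satisfy the Palais–Smale condition for the weak slope. Suppose it has no point of zero slope with value in $(a,b)$, and a finite set $K_a$ of such points at level $a$. Then $\{\phi<b\}$ deforms into $\{\phi<a\}\cup K_a$, without increasing $\phi$ and with $K_a$ fixed.

For a critical point $\nu_0$ at level $c$, put $C_*(\nu_0)=H_*(\{\Lambda<c\}\cup\{\nu_0\},\{\Lambda<c\})$. By excision this depends only on $\Lambda$ near $\nu_0$.

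**Lemma 3.1.**

(i) *If $[a,b]$ has no exceptional level, then $\{\Lambda<a\}\subset\{\Lambda<b\}$ is a weak equivalence.*

(ii) *Suppose no escaping sequence has its limiting level in $[a,b]$, and exactly one critical point $\nu_0$ has its level there, with $a<\Lambda(\nu_0)<b$. Then $H_*(\{\Lambda<b\},\{\Lambda<a\})\cong C_*(\nu_0)$.*

(iii) *If $a$ is not exceptional for two families $\Lambda^1_\tau\le\Lambda^2_\tau$, then $H_*(\{\Lambda^1_\tau<a\},\{\Lambda^2_\tau<a\})$ is independent of $\tau$. If both families decrease with $\tau$, inclusion induces the isomorphisms.*

*Proof.* We work on the closed bounded convex set $\mathcal P_\ell=\{E\le\ell\}$, with $\ell>0$. For $\nu\in\mathcal P_\ell$ let $\nu^*\propto e^{\beta V_\nu}m_D$. Take $\beta=1$ if this gives $E(\nu^*)\le\ell$, and otherwise choose $\beta\in(0,1)$ with $E(\nu^*)=\ell$. Then
$$E(\nu^*)-E(\nu)-\int V_\nu\,d(\nu^*-\nu)=-\frac{\mathrm{KL}(\nu|\nu^*)+(1-\beta)(E(\nu^*)-E(\nu))}{\beta}\le-\mathrm{KL}(\nu|\nu^*).$$
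Move the points near $\nu$ linearly toward $\nu^*$. Since $E$ is convex and continuous, the weak slope of $\Lambda$ at $\nu$ is at least $\mathrm{KL}(\nu|\nu^*)/\operatorname{diam}\mathcal P_\ell$. Convexity also shows that critical points have slope zero.

The densities of the $\nu^*$ are bounded above and away from zero, and are precompact in $L^1$. So if $\mathrm{KL}(\nu_j|\nu_j^*)\to0$, Pinsker's inequality gives a subsequence converging in $L^1$, and its entropy converges too. This is the Palais–Smale condition.

A point of zero slope is either critical, or $\beta$-critical with entropy $\ell$. For large $\ell$ no point of the second kind has its level in $[a,b]$. Corvellec's lemma gives (i) and (ii) within $\mathcal P_\ell$. Every compact subset of $\mathcal P$ lies in some $\mathcal P_\ell$, so we may let $\ell\to\infty$.

For (iii), choose $\varepsilon$ so that $[a-2\varepsilon,a+2\varepsilon]$ has no exceptional level. Let $\Pi_\tau(a)$ be the pair of sublevels. For $\tau'$ near $\tau$,
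$$\Pi_\tau(a-2\varepsilon)\subset\Pi_{\tau'}(a-\varepsilon)\subset\Pi_\tau(a)\subset\Pi_{\tau'}(a+\varepsilon).$$
By (i), any two consecutive inclusions compose to a homology isomorphism. Hence each is one, and both claims follow. ∎

**Lemma 3.2 (Corrections at large height).** *Suppose $0$ is not exceptional for a family $\Lambda_\tau$. Let $\Gamma_\tau(\pi,x)$ be a family which vanishes for $x\le1$ and is independent of $x$ for $x\ge8$. Suppose that for each $\tau$, zero is a regular value of*
$$(\sigma,x)\mapsto\Lambda_{\tau,\infty}(\sigma)+\Gamma_\tau(\pi(\sigma),x)\qquad\text{on }\mathcal M\times\mathbb R .$$
*Then for all large $L$, zero is not exceptional for the family $\Lambda_\tau+\Gamma_\tau(\pi,\mathcal G/L)$.*

*Proof.* Escaping sequences are excluded by (E). A critical point at level zero must have $\mathcal G\ge L$. If such points exist for $L_j\to\infty$, apply Proposition 2.3 with $\rho_j=\rho_*-\partial_x\Gamma/L_j$. It gives $|\partial_x\Gamma|\le|\rho_j-\rho_*|\,\mathcal G\to0$. The limit of $(\nu_j,\min(\mathcal G/L_j,8))$ is then a critical point of the displayed function at level zero, a contradiction. ∎

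## 4. Restriction and dilation

Fix distinct points $z_1,\dots,z_n$ with costs $\mu_s$, of any total. Take small normal balls $B_s$ of radius $r$ about them, with disjoint closures containing no further marks, and put $O=\bigcup B_s$. Constants may depend on the balls.

For $\nu$ carried by $O$, let $\mathbf m=(m_s)$ be the masses of the balls. Given points $\xi_s\in B_s$, with $\xi_s=0$ at marks, let $D_T\nu$ be the image of $\nu$ under $y\mapsto\xi_s+e^{-T/\mu_s}(y-\xi_s)$. It is jointly continuous in $T\geq 0$, $\xi$ and $\nu$. On $B_s$ one has $m_D\asymp|y|^{4\mu_s-4}dy$ and $G=-2\log|y-y'|+O(1)$. So $D_T$ adds $4T+O(1)$ to $E$, and $4T\sum m_s^2/\mu_s+O(1)$ to $\mathcal G$. Hence, uniformly in $T$, $\xi$ and $\nu$,
$$\mathcal I(D_T\nu)=\mathcal I(\nu)-4Te(\mathbf m)+O(1),\qquad e(\mathbf m)=\rho_*\sum_s\frac{m_s^2}{\mu_s}-1\ge\frac{\rho_*}{\sum\mu_s}-1.\tag{4.1}$$
Equality holds in the last inequality only when $m_s$ is proportional to $\mu_s$.

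**Lemma 4.1.** *If $\nu$ is carried by $O$ and $\rho_*m_s\le\mu_s$ for every $s$, then $\mathcal I(\nu)\ge-C$.*

*Proof.* Interactions between different balls are bounded. So it suffices to prove $E\ge\mu\mathcal G-C$ for a probability measure $\phi\,dy$ on one ball of cost $\mu$. Up to bounded terms,
$$E=\int\phi\log\phi+4(1-\mu)\int\phi\log|y|,\qquad\mathcal G=-4\iint\phi(y)\phi(y')\log|y-y'| .$$
By Riesz rearrangement we may assume $\phi$ radial. Since $\log|y|$ is subharmonic, we may then replace $|y-y'|$ by $\max(|y|,|y'|)$. Following Moser [15], let $\varrho$ be the density of the variable $x=-4\mu\log|y|$. We obtain
$$E-\mu\mathcal G\ge\int\varrho\log\varrho+\tfrac12\iint|x-x'|\varrho(x)\varrho(x')-C .$$
For each $x'$, Jensen's inequality gives $\int\varrho\log\varrho+\frac12\int|x-x'|\varrho(x)\,dx\ge-\log4$. Now average over $x'$. ∎

For $t\in[0,1]$, let $R_t\nu$ be obtained by multiplying $\nu$ by $1-t$ off $O$ and renormalizing. Put $\Delta=R_t\nu(O)-\nu(O)$.

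**Lemma 4.2.** *For each $\eta>0$ there is $\alpha_0>0$ with the following property. Suppose $\nu$ gives mass at least $1-\alpha_0$ to the balls of radius $r/2$, $\mathcal I(\nu)\le b$, and $\mathcal G(\nu)$ is large in terms of $b$. Then*
$$\mathcal I(R_t\nu)\le\mathcal I(\nu)+\log2-\tfrac12\rho_*\Delta\,\mathcal G(\nu),\qquad\mathcal G(R_t\nu)\ge(1-\eta)\mathcal G(\nu).$$

*Proof.* Write $R_t\nu=(1-x)\nu_0+x\nu_1$, with $\nu_0$ carried by $O$ and $\nu_1$ by its complement. Here $x=\alpha-\Delta$ and $\alpha=1-\nu(O)\le\alpha_0$. Put $E_i=E(\nu_i)$ and $\mathcal G_{il}=2\int G\nu_i\,d\nu_l$. All but $2\alpha_0$ of the mass of $\nu_0$ lies at distance at least $r/2$ from $\nu_1$. So (2.1) gives
$$|\mathcal G_{11}|\le C(1+E_1),\qquad|\mathcal G_{01}|\le C+C\alpha_0E_1 .$$
Also $(1-\alpha)E_0+\alpha E_1\le E(\nu)+\log2\le\rho_*\mathcal G(\nu)+b+\log2$. It follows that $\mathcal G_{00}$ and $\mathcal G(R_t\nu)$ both equal $(1+O(\alpha_0))\mathcal G(\nu)+O_b(1)$. This gives the second claim.

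Apart from a mixing term with values in $[-\log2,0]$, the energy $\mathcal I(R_t\nu)$ is a polynomial in $x$. Its derivative is
$$E_1-E_0+2\rho_*\big[(1-x)\mathcal G_{00}-(1-2x)\mathcal G_{01}-x\mathcal G_{11}\big]\ge(1-C\alpha_0)\big(E_1+\rho_*\mathcal G(\nu)\big)-O_b(1).$$
This is at least $\frac12\rho_*\mathcal G(\nu)$. Integration proves the first claim. ∎

## 5. Localization and change of sublevel topology

Assume (W). Let $\Lambda$ be admissible, equal to $\mathcal I$ where $\mathcal G$ is large, and with finitely many critical points. By (E), its exceptional levels are among its critical values and the numbers $\bar c(A)$ of the ends. Fix one of these finitely many numbers, $c_*$.

**Proposition 5.1.** *For small $\varepsilon$, the group $H_*(\{\Lambda<c_*+\varepsilon\},\{\Lambda<c_*-\varepsilon\})$ is a direct sum. It has a summand $C_*(\nu_0)$ for each critical point at level $c_*$, and a summand $\mathbb F_2$ in degree $i_\infty(A)$ for each end at that level.*

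### 5.1. Splitting the level

For each critical point and each end at level $c_*$, choose a smooth function $\chi_i$ of finitely many moments, with values in $[0,1]$ and equal to one weakly near it. The supports are to be disjoint, and to contain no other critical point or critical configuration. For ends the choice is specified in §5.2.

Consider perturbations of $\Lambda$ whose corrections tend to zero in $C^1$. Take points at bounded levels which are critical for them, or $\beta$-critical with diverging entropy. As in §3.1, these points subconverge weakly to a critical point of $\Lambda$ or to a critical configuration. Near such a limit every $\chi_i$ is constant. This proves the following.

**(L)** *For small $\varepsilon$, the $O(\varepsilon)$ perturbations below have all their critical points and tails of escaping sequences, at levels near $c_*$, in the region where every $\chi_i$ is locally constant.*

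In particular, for $|t_i|\le2$, the exceptional levels of $\Lambda+\varepsilon\sum t_i\chi_i$ near $c_*$ are among the numbers $c_*+\varepsilon t_i$.

Put $a=c_*-\varepsilon$ and $\chi_0=\sum\chi_i$. Apply Lemma 3.1(iii) to $\Lambda-2\varepsilon(\chi_0+\tau(1-\chi_0))$, $0\le\tau\le1$. It replaces $\{\Lambda<c_*+\varepsilon\}$ by $\{\Lambda-2\varepsilon\chi_0<a\}$. By excision, the group in Proposition 5.1 is the direct sum of the groups
$$N_i=H_*(\{\Lambda-2\varepsilon\chi_i<a\},\{\Lambda<a\}).$$

Suppose $\chi_i$ belongs to a critical point $\nu_0$. The family $\Lambda+2\varepsilon\tau(1-\chi_i)$ replaces the second set by $\{\Lambda-2\varepsilon\chi_i<a-2\varepsilon\}$. Lemma 3.1(ii) then gives $N_i\cong C_*(\nu_0)$.

### 5.2. The group of an end

Fix an end $A$ at level $c_*$, and balls about its points as in Section 4. Extend the functions $\mathbf 1_{B_s}$ and $y\mathbf 1_{B_s}$ smoothly from $O$ to $M$. Near $\sigma_A$, their moments define smooth functions $\mathbf m(\nu)$ and $\xi(\nu)$. When $\nu$ is carried by $O$, these are the masses and the barycenters of $\nu$ in the balls. At marks we set $\xi_s=0$.

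Let $q$ be smooth, equal to $|y|^2$ on the balls and at least $r^2$ elsewhere. Put
$$\psi(\nu)=\int q\,d\nu+|\mathbf m-\theta|^2,\qquad\sigma_{\xi,\mathbf m}=\sum m_s\delta_{\xi_s},\qquad\hat c(\nu)=\bar c(\sigma_{\xi(\nu),\theta}).$$
The sets $\{\psi<\delta\}$ form a basis of weak neighborhoods of $\sigma_A$. Take $\delta$ so small that on $\{\psi\le8\delta\}$ we have $\Lambda=\mathcal I$ and $\mathcal G>8$, and every configuration has the form $\sigma_{\xi,\theta}$.

Let $\zeta$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$, with $\zeta'>0$ in between. The cutoff of the end is $\chi=1-\zeta(\psi/\delta)$, and we denote its group by $N_A$. We also use $\tilde\chi=1-\zeta(\psi/4\delta)$. The parameters will be chosen in the order $\eta,\delta,\varepsilon,K,L$.

**Step 1: raising the cutoff.** Consider $\Lambda-2\varepsilon\chi\,\zeta(\mathcal G/4L)$ for $L\ge1$. At $L=1$ this is $\Lambda-2\varepsilon\chi$. We claim that for small $\varepsilon$, the level $a$ is not exceptional on any compact range of $L$.

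By (L) we need only look where $\chi$ is locally zero or one. Where it is zero, the functional is $\Lambda$. Where it is one, escaping sequences have limiting level $c_*-2\varepsilon$. A critical point there solves (1.1) with the original coefficient, and with
$$\rho=\rho_*+\frac{\varepsilon\zeta'}{2L}\ge\rho_* .$$
If such points existed at level $a$ as $\varepsilon\to0$, they would converge to $\sigma_A$. This contradicts Theorem 2.2(b), because $C(A)<0$. So $N_A$ can be computed with any value of $L$.

**Step 2: magnification.** Put $a'=a+\varepsilon/2$. For $b\in[a,a']$ define
$$g^2_b=\hat c-b,\qquad g^1_b=g^2_b-2\varepsilon\chi\,\zeta(\mathcal G/4L),$$
$$\Lambda^i_b=\Lambda-\hat c+\big(1+K\tilde\chi\,\zeta(\mathcal G/L)\big)g^i_b,\qquad X^i_b=\{\Lambda^i_b<0\}.$$
Outside $\{\psi<8\delta\}$ we set $\Lambda^i_b=\Lambda-b$. For $K=0$ and $b=a$ this is the pair of Step 1.

The function on $\mathcal M\times\mathbb R$ in Lemma 3.2 is a positive multiple of $\bar c-b$ for $i=2$, and of $\bar c-b-2\varepsilon\chi\zeta(x/4)$ for $i=1$. Zero is a regular value of both. Indeed, for small $\varepsilon$ their derivative in $\sigma$ vanishes only at critical configurations. Among these, a zero can occur only for $i=1$, at $A$, with $0<\zeta(x/4)<1$. There the derivative in $x$ is nonzero.

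Thus, for any $K$ and all large $L$, Lemmas 3.2 and 3.1(iii) give
$$N_A\cong H_*(X^1_a,X^2_a)\cong H_*(X^1_{a'},X^2_{a'}),\tag{5.1}$$
where the second isomorphism is induced by inclusion.

Put $\Omega=\{\psi<3\delta,\ \mathcal G>3L\}$ and $\Omega'=\{\psi<4\delta,\ \mathcal G>2L\}$. Since $X^1_a\setminus X^2_a\subset\Omega$, excision lets us intersect the first pair with $\Omega$. On $\Omega'$,
$$\Lambda^i_b=\mathcal I-\hat c+(1+K)g^i_b.\tag{5.2}$$

**Step 3: the model.** We evaluate $g^i_b$ at atomic measures by setting $\zeta(\mathcal G/4L)=1$. Let $Z^i_b$ be the set of $\nu\in\mathcal P$ carried by $O$, with $\psi(\nu)<4\delta$, such that
$$\mathbf m\ne\theta\quad\text{or}\quad g^i_b(\sigma_{\xi,\theta})<0 .$$
These sets do not depend on $K$ or $L$.

The map $\nu\mapsto(\xi,\mathbf m)$ has convex fibers. It also has a continuous section, obtained by spreading each atom of $\sigma_{\xi,\mathbf m}$ over a small ball. By excision and (2.3), $H_*(Z^1_b,Z^2_b)$ is therefore the homology of
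$$(\{\bar c-2\varepsilon\chi<b\},\{\bar c<b\})\subset\mathcal M,$$
shifted by $n-1$. This pair is the attachment of one handle at the Morse point $A$ of $\bar c$, whose index is $4p-k_A$. So $H_*(Z^1_b,Z^2_b)$ is $\mathbb F_2$ in degree $i_\infty(A)$, and inclusion from $b=a$ to $b=a'$ is an isomorphism. Fix a generating cycle for $b=a$, supported in $\{\psi<3\delta\}$.

**Step 4: mapping to the model.** Let $\nu\in X^i_a\cap\Omega$. By (5.2), $\mathcal I(\nu)$ is bounded above in terms of $K$. Follow first $R_t\nu$, and then $D_TR_1\nu$, where the dilation is centered at $\xi(R_1\nu)$.

Restriction raises $\psi$ by at most $O(\delta^{3/2})$, changes $\hat c$ by $O(\Delta)$, and obeys Lemma 4.2. Dilation fixes $(\xi,\mathbf m)$ and does not raise $\psi$. It lowers $\mathcal G$ and raises $\mathcal I$ by at most a constant. So for small $\eta,\delta$ and large $L$, the path stays in $\Omega'$, and $\chi\zeta(\mathcal G/4L)$ drops along it by at most $1/8$.

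For large $L$, the gain $\frac12\rho_*\Delta\mathcal G$ absorbs the change in $K\hat c$. By (5.2), along the whole path,
$$\Lambda^i_{a'}<C_1+\tfrac14(1+K)\varepsilon-\tfrac12(1+K)\varepsilon,$$
where $C_1$ is independent of $K$ and $L$.

Lemma 4.1 gives $C_2\ge0$ with $\hat c-\mathcal I\le C_2$ whenever $\nu$ is carried by $O$, $\psi<4\delta$ and $\mathbf m=\theta$. Choose $K$ with $(1+K)\varepsilon/4>C_1+C_2$. Then the path stays in $X^i_{a'}$.

Moreover, if $\mathbf m(R_1\nu)=\theta$, then (5.2) gives $g^i_{a'}(R_1\nu)<0$. Collapsing a measure to its barycenters lowers $\psi$, so $g^i_{a'}(\sigma_{\xi,\theta})<0$ as well. Hence $R_1\nu\in Z^i_{a'}$ in all cases, and $R_1$ induces
$$R_*:H_*(X^1_a\cap\Omega,X^2_a\cap\Omega)\to H_*(Z^1_{a'},Z^2_{a'}).$$

**Step 5: $R_*$ is bijective.** Dilation preserves each $Z^i_b$. On a compact subset of $Z^i_b$ there are constants $\gamma,C_3>0$ such that every point satisfies
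$$e(\mathbf m)>\gamma\ \text{ or }\ g^i_b(\sigma_{\xi,\mathbf m})<-\gamma,\qquad\text{and}\qquad(\mathcal I-\hat c)(D_T\nu)\le C_3-4Te(\mathbf m).\tag{5.3}$$
Here we used (4.1), with $e\ge0$ vanishing only at $\theta$. As $T\to\infty$, we have $\mathcal G(D_T\nu)\to\infty$ and $g^i_b(D_T\nu)\to g^i_b(\sigma_{\xi,\mathbf m})$, uniformly on the compact set.

The generating cycle was fixed before $K$. So we may also require $K\gamma>C_3$ for the supports of this cycle and of its boundary. By (5.2) and (5.3), a large dilation of it is a relative cycle of $(X^1_a\cap\Omega,X^2_a\cap\Omega)$. This cycle is fixed by $R_1$, so $R_*$ is onto.

Now let $z$ be a relative cycle with $R_1z=\partial z_1+z_2$, where $z_i$ is a chain in $Z^i_{a'}$. Take $\gamma$ and $C_3$ for these two chains. Let $\phi\ge0$ be smooth, nonincreasing, and positive exactly on $(-\infty,0)$. Choose $K'$ with $K'\phi(-\gamma)>C_3$, and consider
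$$\Lambda^i_{a'}-\tau K'\tilde\chi\,\zeta(\mathcal G/L')\,\phi(g^i_{a'}),\qquad0\le\tau\le1,\quad L'>8L .$$
On $\mathcal M\times\mathbb R$ the new term changes neither the zero set nor the differential along it. By Lemmas 3.2 and 3.1(iii), for large $L'$ the inclusion of $(X^1_{a'},X^2_{a'})$ into the pair at $\tau=1$ is a homology isomorphism.

By (5.3), for large $T$ the chain $D_Tz_i$ lies in the $i$-th member of the enlarged pair. So $D_TR_1z$ is trivial there. Step 4 shows that it is homologous to $z$. By (5.1), the class of $z$ is zero.

Thus $N_A$ is $\mathbb F_2$ in degree $i_\infty(A)$, and Proposition 5.1 is proved. ∎

*Proof of Theorem 1.1.* An unbounded sequence of solutions at $\kappa_*$ would contradict (W), by Proposition 2.3 and Theorem 2.2(b). So the solution set is compact, and it is finite when the solutions are nondegenerate. Apply Lemma 3.1(i) and Proposition 5.1 with $\Lambda=\mathcal I$. Lemma 2.1 identifies the groups $C_*(\mu_u)$. Together with (2.3), it transfers both statements to $J$, with degrees shifted by $k$. ∎

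## 6. Low sublevels and weighted barycenters

Condition (W) is not assumed in this section. The exceptional levels of $\mathcal I$ are still bounded. Otherwise, by (E) and its proof, there would be $\beta_j$-critical points with $\beta_j\to1$ and $|\mathcal I|\to\infty$, contradicting Proposition 2.3. By Lemma 3.1(i), for large $R$ the inclusions among the $X^{-R}$ are weak equivalences, and so is $X^R\subset\mathcal P$.

The space $B$ is a compact polyhedron, and there is a retraction $\mathsf r$ onto it from a weak neighborhood [2, §14]. We measure weak distances in the bounded-Lipschitz norm.

Put $S\nu=\nu_{w_\nu}$. By (2.2), $F(w_\nu)\le\kappa_*\mathcal I(\nu)$, and $\mathcal I\le\mathcal I(\nu)$ on the segment from $\nu$ to $S\nu$.

**Lemma 6.1.** *If $\mathcal I(\nu_j)\to-\infty$, then every weak limit of $S\nu_j$ belongs to $B$. If also $\nu_j\rightharpoonup\sigma\in B$, these limits are carried by $\operatorname{supp}\sigma$.*

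*Proof.* Suppose the support of a limit contains points $z_s$ of total cost at least $\rho_*$. Restrict $S\nu_j$ to small balls about them, and rescale the masses of the balls to $\mu_s/\sum\mu_t$. The resulting measure $\nu_j'$ satisfies $\nu'_j\le CS\nu_j$. By (2.2) and Lemma 4.1, $F(w_{\nu_j})\ge\kappa_*\mathcal I(\nu_j')-C\ge-C$, a contradiction.

For the second claim, note that $S\nu_j\propto e^{4\rho_*G\nu_j+O(1)}m_D$. By (2.1),
$$\log\int e^{4\rho_*G\nu_j}dm_D\ge2\rho_*\mathcal G(\nu_j)-E(\nu_j)\ge-2\mathcal I(\nu_j)\to\infty .$$
Near a compact set disjoint from $\operatorname{supp}\sigma$, the mass of $\nu_j$ tends to zero. Jensen's inequality then bounds the integral of $e^{4\rho_*G\nu_j}$ over that set. ∎

**Lemma 6.2.** *Given $d$ and $\varepsilon>0$, there are $\delta,C>0$ with the following property. Let $(Y,Y_0)$ be a finite simplicial pair of dimension at most $d$, let $\phi:Y\to B$ be continuous, and let $R\ge0$. Every map $Y_0\to X^{-R-C}$ within $\delta$ of $\phi$ extends to a map $Y\to X^{-R}$ within $\varepsilon$ of $\phi$.*

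*Proof.* Fix $\sigma\in B$ and balls of radius much smaller than $\varepsilon$ about its atoms. Take a sphere of measures in $X^{-R-C}$, possibly empty, sufficiently close to $\sigma$. Apply $R_t$, and cone the resulting sphere linearly to a fixed measure on $O$ having the masses of $\sigma$. Then dilate about the centers.

On the sphere these moves raise $\mathcal I$ by at most a constant $C$, by Lemma 4.2 and (4.1). Since $e(\mathbf m)$ has a positive lower bound, a large dilation puts the whole cone in $X^{-R}$. So the sphere bounds a disk in $X^{-R}$ within $\varepsilon$ of $\sigma$. By compactness of $B$, the constant and the required closeness can be chosen independently of $\sigma$.

Put $\varepsilon_d=\varepsilon$. Successively choose $\varepsilon_{l-1}\le\varepsilon_l/2$ so that spheres within $2\varepsilon_{l-1}$ of a point of $B$ bound such disks within $\varepsilon_l/2$ of it. Set $\delta=\varepsilon_{-1}$, and subdivide until $\phi$ oscillates by less than $\delta$ on each simplex. Extend over the skeleta in turn, taking for $\sigma$ the value of $\phi$ at a vertex. The map on the $l$-skeleton is within $\varepsilon_l$ of $\phi$, and each stage loses a fixed amount of energy. ∎

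*Proof of Theorem 1.2.* If $B=\varnothing$, Lemma 6.1 shows that $X^{-R}$ is empty for large $R$. Otherwise $\Psi=\mathsf r\circ S:X^{-R}\to B$ is defined for large $R$.

Lemma 6.2, with $Y=B$ and $Y_0=\varnothing$, gives maps $\iota:B\to X^{-R}$ arbitrarily close to the identity and of arbitrarily low energy. By Lemma 6.1 and compactness, we can choose $\iota$ so that all segments from $\sigma$ to $S\iota(\sigma)$ lie in the domain of $\mathsf r$. Hence $\Psi\iota\simeq\mathrm{id}_B$.

Now let $\phi:S^l\to X^{-R}$, with $l\ge0$, be such that $\Psi\phi$ extends over the disk. Deform $\phi$ into a much lower sublevel. Then $\phi$ is homotopic to $S\phi$, which is as close as we wish to $\Psi\phi$. Lemma 6.2 extends $S\phi$ over the disk within $X^{-R}$. So $\Psi$ is bijective on components and on all homotopy groups.

Lemma 2.1 and the remarks around it give the assertions for $F$ and $J$. ∎

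## 7. Morse inequalities and the degree

*Proof of Theorem 1.3.* By Section 6, the pair $(X^R,X^{-R})$ has Poincaré polynomial $P_*$ for large $R$. Filter it by sublevels that separate the exceptional levels. Proposition 5.1 and Lemma 2.1 give the homology of each step. The exact sequences of the triples then give the identity, with $\mathcal Q$ recording the ranks of the connecting maps. ∎

*Proof of Theorem 1.4.* Compactness was shown in the proof of Theorem 1.1, using only (W). Choose $L$ with $\mathcal G(\mu_u)<L$ for every solution. For a small smooth $\varphi$, put
$$\Lambda=\mathcal I+(1-\zeta(\mathcal G/L))\int\varphi\,d\nu .$$
Its critical points have $\mathcal G\le2L$. As $\varphi\to0$ they have bounded entropy, by Proposition 2.3, and so they approach the original solution set. They are therefore exactly the solutions with coefficient $he^{-\varphi}$ in a fixed large ball of $\mathcal H$.

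We can choose $\varphi$ so that these solutions are nondegenerate. Indeed, an element of the cokernel which annihilates all variations of $\varphi$ has zero $\mu_u$-covariance with every smooth function. It is thus constant, and hence zero. By compactness, finitely many variations suffice, and Sard's theorem applies.

At a nondegenerate solution, the gradient of the functional has local degree $(-1)^{k+i(u)}$. The fixed-point map is half this gradient composed with the sign of $P_g$, which contributes $(-1)^k$. Homotopy invariance gives $d(\kappa_*)=\sum(-1)^{i(u)}$, summed over the perturbed solutions.

Proposition 5.1 applies to $\Lambda$, and Lemma 2.1 for the coefficient $he^{-\varphi}$ gives its groups $C_*(\mu_u)$. Since $\Lambda-\mathcal I$ is bounded, the low sublevels of the two functionals interleave and have the same homology. So the identity of Theorem 1.3 holds for $\Lambda$. We have $(-1)^{i_\infty(A)}=-j_A$, and evaluation at $t=-1$ gives
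$$d(\kappa_*)=1-\chi(B)+\sum_{C(A)<0}j_A.\tag{7.1}$$

All the arguments above also apply at a nonresonant mass, with $\mathcal M=\varnothing$. There (7.1) says that the degree is one minus the Euler characteristic of the barycenter space.

We compute this characteristic by strata, as in [12]. The unordered configurations of $p$ ordinary points form an even-dimensional manifold of Euler characteristic $\binom{\chi(M)-N}{p}$. The measures with $p$ ordinary atoms and a given set of marked atoms, $n$ in all, form a bundle of open $(n-1)$-simplices over it. Additivity of the compactly supported Euler characteristic gives
$$d_-=1-\chi(B)=\sum_{\sigma<\rho_*}b_\sigma,\qquad d_+=d_-+b_{\rho_*}.$$

Finally, $\mathcal F$ is bounded below. It tends to $+\infty$ when an ordinary point approaches another point of the configuration or any mark. It is therefore a proper Morse function on each component of $\mathcal M$, and $\sum(-1)^{k_A}$ over that component equals $\binom{\chi(M)-N}{p}$. Summing with the signs $(-1)^n$ gives $\sum_Aj_A=b_{\rho_*}$. With (7.1), this proves both formulas. A nonzero degree yields a solution. ∎
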